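\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dmin}{d_{\min}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dv}{div}

\title{A short derivation of the monokinetic\\ Vlasov-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

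\begin{document}
\maketitle

\begin{abstract}
We study $N$ spheres with inertia that interact through a Stokes flow.
H\"ofer, Mecherbet and Schubert showed that, if the initial velocities follow
a Lipschitz profile, this system converges for short times to the monokinetic
Vlasov-Stokes equations. We give a short, self-contained proof of their
theorem, with the same assumptions and the same rate. In both systems the
velocity is the drag force plus the Oseen field generated by the drag forces,
up to an error $N^{-1/2}$ for the particles. Since the Oseen operator is
nonnegative, subtracting these two relations bounds the difference of the
forces directly. No regularized density or intermediate Brinkman problem is
needed.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A cloud of small heavy particles in a viscous fluid is usually modeled by a
kinetic equation that is coupled to the fluid through friction. This note
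concerns the justification of such a model from the motion of the individual
particles. Let $B_i=B(X_i,R)$, $1\le i\le N$, be balls in $\R^3$ with
disjoint closures and with velocities $V_i$. The fluid velocity $u_N$ vanishes
at infinity and solves
\begin{equation}\label{eq:Stokes}
-\Delta u_N+\nabla p_N=0,\quad \dv u_N=0
\quad\text{in }\R^3\setminus\bigcup_i\overline{B_i},
\qquad u_N=V_i\quad\text{in }\overline{B_i}.
\end{equation}
The particles move under a constant gravity $g\in\R^3$ and the viscous drag:
\begin{equation}\label{eq:ODE}
\dot X_i=V_i,\qquad \dot V_i=g-G_i,\qquad
G_i:=-N\int_{\partial B_i}\sigma(u_N,p_N)n .
\end{equation}
Here $\sigma(u,p)=\nabla u+\nabla u^T-p\Id$, and $n$ points out of $B_i$. Thus
$G_i/N$ is the force that particle $i$ exerts on the fluid. The initial data
are monokinetic,
\begin{equation}\label{eq:IC}
X_i(0)=X_i^0,\qquad V_i(0)=\w_0(X_i^0),
\end{equation}
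for a given profile $\w_0$. For $6\pi NR=1$ and $N\to\infty$, the expected
limit is the monokinetic Vlasov-Stokes system
\begin{equation}\label{eq:MVS}
\left\{
\begin{aligned}
&\partial_t\rho+\dv(\rho\w)=0, &&\rho(0)=\rho_0,\\
&\partial_t\w+\w\cdot\nabla\w=g+u-\w, &&\w(0)=\w_0,\\
&-\Delta u+\nabla p=\rho(\w-u), &&\dv u=0 .
\end{aligned}\right.
\end{equation}

For prescribed positions and velocities, the passage from \eqref{eq:Stokes} to
the Brinkman equation in the last line of \eqref{eq:MVS} is a classical
homogenization problem \cite{All90,DGR08}. The dynamics of particles without
inertia leads to the transport-Stokes equation \cite{Hof18,Mec19}. H\"ofer and
Schubert treated particles whose inertia vanishes as $N\to\infty$. They
compared them with the transport-Stokes equation in \cite{HS25} and with the
Vlasov-Stokes equation in \cite{HS23}. For inertia of order one, H\"ofer,
Mecherbet and Schubert \cite{HMS25} derived \eqref{eq:MVS} from
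\eqref{eq:Stokes}--\eqref{eq:IC} on a short time interval.

The proof in \cite{HMS25} starts from a representation of the forces by
weighted averages of $u_N$, taken from \cite{HS25}. Following \cite{HS23}, it
then smears the particles on an intermediate scale, glues transport plans, and
links $u_N$ to $u$ through four auxiliary velocity fields. We prove the same
theorem without these constructions, and without using any estimate from those
three papers. From the theory of the Stokes equations we need only the
fundamental solution, the flow around one sphere, and Bogovski\u{\i}'s lemma
on an annulus.

\subsection{Notation}

We write $d_{ij}=|X_i-X_j|$ and
\[
\dmin=\min_{i\ne j}d_{ij},\qquad
S_2=\max_i\sum_{j\ne i}\frac1{d_{ij}^2}.
\]
For $Z\in(\R^3)^N$ we set $|Z|_\infty=\max_i|Z_i|$ and
$|Z|_2^2=\sum_i|Z_i|^2$. The measures to be compared in the $2$-Wasserstein
distance $\W_2$ are
\[
f^N(t)=\frac1N\sum_i\delta_{(X_i(t),V_i(t))},\qquad
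f(t)=\rho(t,\mathrm{d}x)\otimes\delta_{\w(t,x)}(\mathrm{d}v).
\]
The spatial marginal of $f^N(t)$ is $\rho^N(t)$, and $\rho_0^N=\rho^N(0)$. The
norm of $L^p(\R^3)$ is $\|\cdot\|_p$, and the Oseen tensor is
\[
\Phi(x)=\frac1{8\pi|x|}\Big(\Id+\frac{x\otimes x}{|x|^2}\Big).
\]
The constants implicit in $\ls$ depend only on the number $K$ in \eqref{H2}
below.

\subsection{Main result}

As in \cite{HMS25}, we assume that
\begin{gather}
NR=\frac1{6\pi},\tag{H1}\label{H1}\\
\sup_N\frac{S_2(0)}N\le K\quad\text{for some }K\in[1,\infty).
\tag{H2}\label{H2}
\end{gather}
The following is \cite[Theorem 1.1]{HMS25}, with the dependence of the
constants spelled out.

\begin{thm}\label{thm}
Assume \eqref{H1} and \eqref{H2}. Let $\w_0\in W^{1,\infty}(\R^3;\R^3)$ and
$\rho_0\in\mathcal P(\R^3)\cap L^\infty(\R^3)$, and let
\[
(\rho,\w)\in L^\infty\big(0,\bar T;\mathcal P(\R^3)\cap L^\infty(\R^3)\big)
\times W^{1,\infty}([0,\bar T]\times\R^3)
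\]
solve \eqref{eq:MVS}. Set $A=1+|g|+\|\w_0\|_{W^{1,\infty}}$. There are
$N^*\in\mathbb N$ and $c>0$, depending only on $K$, and there is $C>0$, such
that for all $N\ge N^*$ and $t<T^*:=\min\{\bar T,c/A\}$,
\begin{align}
\W_2(f^N(t),f(t))&\le
\Big((1+\|\w_0\|_{W^{1,\infty}})\,\W_2(\rho^N_0,\rho_0)+CN^{-1/2}\Big)e^{Ct},
\label{eq:W2}\\
\dmin(t)&\ge\tfrac12\dmin(0).\label{eq:dmin}
\end{align}
The constant $C$ depends only on $K$ and, monotonically, on $A$ and
$\sup_t\|\rho(t)\|_\infty$. If $\W_2(\rho_0^N,\rho_0)\to0$ along a
subsequence, then it can be chosen to depend only on $K$ and $A$.
\end{thm}

\begin{rem}\label{rem}
\leavevmode
\begin{itemize}
\item Solutions of \eqref{eq:MVS} are understood as in \cite{HMS25}. The
density $\rho(t)$ is the image of $\rho_0$ under the flow of $\w$, the
equation for $\w$ holds almost everywhere, and $u(t)\in\dot H^1(\R^3)$ is a
weak solution of the last line.
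\item The forces are linear in $V$ and smooth in $X$ as long as the particles
do not touch. Hence \eqref{eq:Stokes}--\eqref{eq:IC} has a unique solution,
which continues while $V$ stays bounded and $\dmin$ stays away from $2R$. Our
proof shows that it exists on $[0,T^*)$.
\item The bound on $\rho$ also enters the constant in \cite{HMS25}, through
the proof of Lemma 2.4 there. The last sentence of the theorem removes this
dependence whenever the initial data converge.
\item Like \cite{HMS25}, we do not show that one can take $T^*=\bar T$.
\end{itemize}
\end{rem}

\subsection{Strategy}

The main point is to compare the forces themselves, instead of the fluid
velocities. The drag force of the limit system is $\w-u$, and the Brinkman
equation says that
\begin{equation}\label{eq:macro}
\w=(\w-u)+\Phi*\big(\rho(\w-u)\big).
\end{equation}
As long as $S_2\ls N$, the particles obey the discrete version of this
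identity,
\begin{equation}\label{eq:micro}
V_i=G_i+\frac1N\sum_{j\ne i}\Phi(X_i-X_j)G_j+O\big(N^{-1/2}|G|_\infty\big).
\end{equation}
To see this, we compare $u_N$ in energy with a sum of one-sphere flows. The
difference has size $N^{-1}|G|_\infty$, and reading off its value on a single
particle by the Sobolev inequality costs a factor $R^{-1/2}\sim N^{1/2}$. This
crude bound is enough, because $N^{-1/2}\ls\dmin$. In particular,
\eqref{eq:micro} yields the Lipschitz estimate that keeps the particles apart.

We then realize \eqref{eq:macro} and \eqref{eq:micro} on one probability space
and subtract them. The difference of the forces solves an equation with the
operator $\Id+\cK$, where $\cK\ge0$ is the Oseen operator of the \emph{limit}
density. The singular discrete kernel appears only on the right-hand side,
where it acts on the bounded vector $G$. It is estimated there by the
Cauchy-Schwarz inequality, so it never has to be regularized or inverted.

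Several ingredients are due to others. The short-time control of the distances
through the relative velocities is the key idea of \cite{HMS25}, and Steps 1
and 2 of Section~\ref{sec:proof} are a condensed form of it. Coupling along
trajectories goes back to Dobrushin \cite{Dob79}, and the use of a bound like
\eqref{eq:kernel} for singular kernels follows Hauray \cite{Hau09}. The
comparison with a sum of one-sphere flows by orthogonality comes from the
method of reflections \cite{Luk89,Hof18}. Relation \eqref{eq:micro} is a
variant of \cite[Lemmas 5.1, 5.3 and 5.4]{HS25} and is discussed in the
introduction of \cite{HS23}. The positivity of $\cK$ expresses the energy
estimate for the Brinkman equation, which \cite{HS23,HMS25} also use. Our
contribution is the direct proof of \eqref{eq:micro} and the comparison of the
forces in Lemma~\ref{lem:forces}.

Section~\ref{sec:prelim} states the estimates at a fixed time and sets up the
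coupling. Theorem~\ref{thm} is proved in Section~\ref{sec:proof}, and the two
fixed-time estimates are proved in Appendix~\ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

The estimates in this section concern a configuration that satisfies
\eqref{H1} and
\begin{equation}\label{eq:S2}
S_2\le4KN .
\end{equation}
We take $N\ge N^*$, where $N^*$ is large and depends only on $K$. In
particular,
\begin{equation}\label{eq:sep}
\dmin\ge(4KN)^{-1/2}\ge4R .
\end{equation}
We will use twice that
\begin{equation}\label{eq:kernel}
|\Phi(x)-\Phi(y)|\ls\frac{|x-y|}{|x|\,|y|}\qquad\text{for }x,y\ne0 .
\end{equation}
To check this, let $|x|\le|y|$. If $|x-y|\ge|y|/2$, bound the left-hand side
by a multiple of $1/|x|$. Otherwise apply the mean value theorem, noting that
$|\nabla\Phi|\ls|y|^{-2}$ on the segment from $x$ to $y$.

\begin{prop}\label{prop}
Under \eqref{eq:S2}, for arbitrary velocities $V$,
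\begin{equation}\label{eq:law}
V_i=G_i+\frac1N\sum_{j\ne i}\Phi(X_i-X_j)G_j+e_i
\qquad\text{with}\qquad |e|_\infty\ls N^{-1/2}|G|_\infty ,
\end{equation}
and
\begin{equation}\label{eq:l2}
|G|_2\ls|V|_2 .
\end{equation}
\end{prop}

The proof is in Appendix~\ref{sec:app}. Estimate \eqref{eq:l2} is also
contained in \cite[Proposition 3.2]{HS25}. We set $U_i:=V_i-G_i$, which plays
the role of the fluid velocity felt by particle $i$.

\begin{cor}\label{cor}
Under \eqref{eq:S2}, we have $|G|_\infty\ls|V|_\infty$ and
$|U_i-U_k|\ls|V|_\infty\,d_{ik}$ for all $i\ne k$.
\end{cor}

\begin{proof}
By the Cauchy-Schwarz inequality and \eqref{eq:l2}, the second term on the
right of the identity in \eqref{eq:law} is
$\ls N^{-1}S_2^{1/2}|G|_2\ls|V|_\infty$. Hence
$|G|_\infty\ls|V|_\infty+N^{-1/2}|G|_\infty$, and the last term is absorbed
for $N\ge N^*$. Next, \eqref{eq:law} and \eqref{eq:kernel} give
\[
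|U_i-U_k|\ls|G|_\infty\bigg(\frac1N\sum_{j\ne i,k}\frac{d_{ik}}{d_{ij}d_{kj}}
+\frac1{Nd_{ik}}+N^{-1/2}\bigg).
\]
The first term in the bracket is at most $d_{ik}S_2/N\ls d_{ik}$. The other
two are $\ls d_{ik}$ by \eqref{eq:sep}.
\end{proof}

\subsection{The coupling}

We may assume $\W_2(\rho_0^N,\rho_0)<\infty$, as otherwise \eqref{eq:W2} is
trivial. Let $\gamma$ be an optimal plan between $\rho_0^N$ and $\rho_0$. We
work on the probability space $(\R^3\times\R^3,\gamma)$ and write $\|\cdot\|$
for the norm of $L^2(\gamma)$. Almost every point of this space has the form
$\omega=(X_i^0,y)$, and we put $\iota(\omega)=i$. Each set $\{\iota=i\}$ has
measure $1/N$. We identify $Z\in(\R^3)^N$ with the function
$\omega\mapsto Z_{\iota(\omega)}$. In this way $X$, $V$, $G$ and $e$ become
functions of $\omega$.

Let $Y(t,\omega)$ be the trajectory of $\w$ that starts at $y$, and set
\[
W=\w(t,Y),\qquad J=(\w-u)(t,Y).
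\]
Since $\w$ is Lipschitz, its flow is bi-Lipschitz, and the chain rule applies
along almost every trajectory. Therefore, for almost every $\omega$,
\begin{equation}\label{eq:char}
\dot X=V,\quad\dot V=g-G,\qquad\qquad\dot Y=W,\quad\dot W=g-J .
\end{equation}
The pairs $(X,V)$ and $(Y,W)$ have the laws $f^N(t)$ and $f(t)$, so that
\begin{equation}\label{eq:D}
\W_2(f^N(t),f(t))\le D(t):=\big(\|X-Y\|^2+\|V-W\|^2\big)^{1/2}.
\end{equation}
By \eqref{eq:IC} and the optimality of $\gamma$,
\begin{equation}\label{eq:D0}
D(0)\le(1+\|\w_0\|_{W^{1,\infty}})\,\W_2(\rho_0^N,\rho_0).
\end{equation}

\subsection{Comparison of the forces}

The limit density enters our constants only through
\begin{equation}\label{eq:M}
M:=\sup_{t<T^*}\sup_{x\in\R^3}\int_{\R^3}\frac{\rho(t,y)}{|x-y|^2}\dd y
\le1+4\pi\sup_t\|\rho(t)\|_\infty .
\end{equation}
The next lemma is proved in Appendix~\ref{sec:app}.

\begin{lem}\label{lem:forces}
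For almost every $t<T^*$ at which \eqref{eq:S2} holds,
\[
\|G-J\|\ls\|V-W\|+|G|_\infty\big(1+M^{1/2}\big)\big(\|X-Y\|+N^{-1/2}\big).
\]
\end{lem}

\section{Proof of the main theorem}\label{sec:proof}

\paragraph{Step 1: \emph{Bounds on the velocities and forces.}}
Fix $N\ge N^*$. Let $\tau\in(0,1]$ be the supremum of all $T\le1$ such that
the particle system has a solution on $[0,T]$ with
\begin{equation}\label{eq:boot}
\big|(X_i-X_j)(t)-(X_i^0-X_j^0)\big|\le\tfrac12d_{ij}(0)
\qquad\text{for all }t\le T\text{ and }i\ne j .
\end{equation}
On $[0,\tau)$ we have $\frac12d_{ij}(0)\le d_{ij}(t)\le2d_{ij}(0)$. Thus
\eqref{eq:dmin} and \eqref{eq:S2} hold there. Corollary~\ref{cor} gives
$|\dot V|_\infty\ls|g|+|V|_\infty$. By Gronwall's lemma and the corollary
again,
\begin{equation}\label{eq:bounds}
|V|_\infty+|G|_\infty\ls A,\qquad |U_i-U_j|\ls A\,d_{ij}(0)
\qquad\text{on }[0,\tau).
\end{equation}

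\paragraph{Step 2: \emph{Control of the distances.}}
Since $\dot V_i+V_i=g+U_i$, we have
\[
(V_i-V_j)(t)=e^{-t}\big(\w_0(X_i^0)-\w_0(X_j^0)\big)
+\int_0^te^{s-t}(U_i-U_j)(s)\dd s .
\]
By \eqref{eq:bounds}, it follows that $|V_i-V_j|\le C_1A\,d_{ij}(0)$ on
$[0,\tau)$, where $C_1\ge1$ depends only on $K$. Set $c=1/(4C_1)$ and suppose
that $\tau<c/A$. Then the left-hand side of \eqref{eq:boot} is at most
$\frac14d_{ij}(0)$ on $[0,\tau)$. The velocities are bounded and
$\dmin\ge4R$, so the solution continues beyond $\tau$. By continuity,
\eqref{eq:boot} remains true for a while, which contradicts the definition of
$\tau$. Hence $\tau\ge c/A\ge T^*$, and \eqref{eq:dmin} is proved.

\paragraph{Step 3: \emph{Control of the Wasserstein distance.}}
The function $D$ is bounded on $[0,T^*)$, because $V$ and $W$ are. From
\eqref{eq:char}, Lemma~\ref{lem:forces} and \eqref{eq:bounds} we obtain
\[
D(t)\le D(0)+\int_0^t\big(\|V-W\|+\|G-J\|\big)\dd s
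\le D(0)+C\int_0^t\big(D(s)+N^{-1/2}\big)\dd s ,
\]
where $C=C_2A(1+M^{1/2})$ and $C_2\ge1$ depends only on $K$. Gronwall's lemma
yields
\[
D(t)\le\big(D(0)+N^{-1/2}\big)e^{Ct}.
\]
In view of \eqref{eq:D}, \eqref{eq:D0} and \eqref{eq:M}, this proves
\eqref{eq:W2}.

\paragraph{Step 4: \emph{Dependence of $C$ on $\rho$.}}
It remains to prove the last sentence of the theorem. Suppose that
$\W_2(\rho_0^N,\rho_0)\to0$ along a subsequence. By \eqref{eq:W2},
$\rho^N(t)\rightharpoonup\rho(t)$ along that subsequence for each $t<T^*$.
Given $x$, let $X_i$ be a center closest to $x$. Then $d_{ij}\le2|x-X_j|$ for
all $j$, so for every $k>0$
\[
\int\min\{k,|x-y|^{-2}\}\,\rho^N(t,\mathrm{d}y)
\le\frac kN+\frac{4S_2(t)}N\le\frac kN+16K .
\]
Letting $N\to\infty$ and then $k\to\infty$ gives $M\le16K$. Thus the constant
of Step 3 is bounded in terms of $K$ and $A$. \qed

\appendix
\section{Proof of Proposition \ref{prop} and Lemma \ref{lem:forces}}
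\label{sec:app}

Let $\cH$ be the Hilbert space of divergence-free fields $\varphi\in L^6(\R^3)$
with $\nabla\varphi\in L^2(\R^3)$, with scalar product
$(\varphi,\psi)=\int\nabla\varphi:\nabla\psi$. Besides the Sobolev inequality
$\|\varphi\|_6\ls\|\nabla\varphi\|_2$, we use three classical facts.
\begin{itemize}
\item[(a)] \emph{Fundamental solution} \cite[Section IV.2]{Gal11}. For
$m\in L^{6/5}(\R^3)$, the field $\zeta=\Phi*m$ is the unique weak solution in
$\cH$ of $-\Delta\zeta+\nabla p=m$. In particular,
$\int m\cdot\zeta=\|\nabla\zeta\|_2^2$.
\item[(b)] \emph{Stokes' law} \cite[Chapter 3]{KK91}. Let $\Psi=\Id$ for
$|x|\le R$ and $\Psi=6\pi R\,(\Phi+\frac{R^2}6\Delta\Phi)$ for $|x|>R$. Then
$\Psi a\in\cH$ is the Stokes flow around the single ball $B(0,R)$ moving with
velocity $a\in\R^3$. This ball exerts the force $6\pi Ra$ on the fluid.
\item[(c)] \emph{Bogovski\u{\i}'s lemma} \cite[Theorem III.3.1]{Gal11}. On the
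annulus $\{R<|x|<2R\}$, every $q\in L^2$ with mean zero is the divergence of
some $\xi\in H^1_0$ with $\|\nabla\xi\|_{L^2}\ls\|q\|_{L^2}$. By scaling, the
constant does not depend on $R$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop}]
\textbf{Step 1:} \emph{An extension} (compare \cite[Lemma 3.5]{Hof18}).
The balls $B(X_i,2R)$ are disjoint by \eqref{eq:sep}. Let $b_i$ be smooth
divergence-free fields on these balls with $|b_i|+R|\nabla b_i|\le\beta_i$. We
claim that there is $\psi\in\cH$ with
\begin{equation}\label{eq:ext}
\psi=b_i\ \text{ in }B_i\ \text{ for all }i,\qquad
\|\nabla\psi\|_2^2\ls R\sum_i\beta_i^2 .
\end{equation}
Take cutoff functions $\chi_i\in C_c^\infty(B(X_i,2R);[0,1])$ with $\chi_i=1$
in $B_i$ and $|\nabla\chi_i|\ls1/R$. Then
$\|\nabla(\chi_ib_i)\|_2^2\ls R\beta_i^2$. The function $\dv(\chi_ib_i)$ has
integral zero and vanishes in $B_i$. By (c), it equals $\dv\xi_i$ for a field
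$\xi_i\in H^1_0(B(X_i,2R)\setminus\overline{B_i})$ with
$\|\nabla\xi_i\|_2^2\ls R\beta_i^2$. So $\psi=\sum_i(\chi_ib_i-\xi_i)$
satisfies \eqref{eq:ext}.

\medskip\noindent
\textbf{Step 2:} \emph{Proof of \eqref{eq:l2}.}
Let $\cH_0\subset\cH$ consist of the fields that are constant in each $B_i$.
Then $u_N\in\cH_0$, and integration by parts in \eqref{eq:Stokes} gives
\begin{equation}\label{eq:weak}
(u_N,\varphi)=\frac1N\sum_iG_i\cdot\varphi(X_i)
\qquad\text{for all }\varphi\in\cH_0 .
\end{equation}
Test this with the extension $\psi$ of the constant fields $b_i=G_i$. We get
$N^{-1}|G|_2^2\ls\|\nabla u_N\|_2\,N^{-1/2}|G|_2$. Testing with $u_N$ then
gives
\[
|G|_2^2\ls N\|\nabla u_N\|_2^2=\sum_iG_i\cdot V_i\le|G|_2|V|_2 .
\]

\medskip\noindent
\textbf{Step 3:} \emph{Proof of \eqref{eq:law}.}
Define
\[
v_N=\sum_j\Psi(\cdot-X_j)G_j,\qquad z_i=\sum_{j\ne i}\Psi(\cdot-X_j)G_j ,
\]
so that $v_N=G_i+z_i$ in $B_i$. By (b) and \eqref{H1}, the weak formulation
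for one ball reads $(\Psi(\cdot-X_j)G_j,\varphi)=N^{-1}G_j\cdot\varphi(X_j)$
for $\varphi\in\cH_0$. Summing over $j$ and comparing with \eqref{eq:weak}, we
see that
\begin{equation}\label{eq:orth}
u_N-v_N\perp\cH_0 .
\end{equation}
We have $|\nabla\Psi(x)|\ls N^{-1}|x|^{-2}$ for $|x|>R$. Moreover,
$|x-X_j|\ge d_{ij}/2\ge 2R$ for $x\in B(X_i,2R)$ and $j\ne i$. Hence
\[
|\nabla z_i|\ls\frac{S_2}N|G|_\infty\ls|G|_\infty\qquad\text{in }B(X_i,2R).
\]
We can therefore apply \eqref{eq:ext} to $b_i=z_i-z_i(X_i)$, with
$\beta_i\ls R|G|_\infty$. The resulting field $\psi$ satisfies
\[
\|\nabla\psi\|_2\ls(NR^3)^{1/2}|G|_\infty\ls N^{-1}|G|_\infty .
\]
The field $\varphi=u_N-v_N+\psi$ takes the constant value $V_i-G_i-z_i(X_i)$
in $B_i$, so it belongs to $\cH_0$. By \eqref{eq:orth},
$(\varphi,\varphi)=(\psi,\varphi)$, and thus
$\|\nabla\varphi\|_2\le\|\nabla\psi\|_2$. The Sobolev inequality now gives
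\[
|V_i-G_i-z_i(X_i)|\le|B_i|^{-1/6}\|\varphi\|_6
\ls R^{-1/2}\|\nabla\psi\|_2\ls N^{-1/2}|G|_\infty .
\]
Finally, by the formula for $\Psi$ and since $d_{ij}\ge R$,
\[
\Big|z_i(X_i)-\frac1N\sum_{j\ne i}\Phi(X_i-X_j)G_j\Big|
\ls\frac{|G|_\infty}N\sum_{j\ne i}\frac{R^2}{d_{ij}^3}\ls R|G|_\infty .
\]
The last two estimates prove \eqref{eq:law}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:forces}]
A prime denotes evaluation at a second point $\omega'$, and $\mathrm{d}\gamma'$
denotes integration in $\omega'$. For $h\in L^2(\gamma;\R^3)$ define
\[
\cK h=\int\Phi(Y-Y')h'\dd\gamma',\qquad
\cK_Nh=\int_{\{\iota'\ne\iota\}}\Phi(X-X')h'\dd\gamma' .
\]
Since $Y$ has the law $\rho$ and $X$ has the law $\rho^N$, we have for almost
every $\omega$
\begin{equation}\label{eq:sums}
\int\frac{\mathrm{d}\gamma'}{|Y-Y'|^2}\le M,\qquad
\int_{\{\iota'\ne\iota\}}\frac{\mathrm{d}\gamma'}{|X-X'|^2}
\le\frac{S_2}N\le4K .
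\end{equation}
In particular, both operators are bounded on $L^2(\gamma)$ by the
Cauchy-Schwarz inequality.

\medskip\noindent
\textbf{Step 1:} \emph{Subtraction of the two force laws.}
We first check that $\cK\ge0$. For $h\in L^2(\gamma)$, let $m$ be the image
under $Y$ of the finite vector measure $h\gamma$. For every test field
$\varphi$,
\[
\Big|\int\varphi\cdot\mathrm{d}m\Big|=\Big|\int\varphi(Y)\cdot h\dd\gamma\Big|
\le\|\rho\|_\infty^{1/2}\|\varphi\|_2\|h\| .
\]
Thus $m\in L^1\cap L^2\subset L^{6/5}$, and (a) gives
$\int h\cdot\cK h\dd\gamma=\int m\cdot(\Phi*m)\ge0$. Consequently,
\begin{equation}\label{eq:coercive}
\|h\|\le\|(\Id+\cK)h\|\qquad\text{for all }h\in L^2(\gamma).
\end{equation}
Since $u\in L^6$ and $\w\in L^\infty$, we have $J\in L^2(\gamma)$. For $h=J$,
the measure $m$ is $\rho(\w-u)$. Hence $u(Y)=\cK J$ by (a) and
\eqref{eq:MVS}. Together with \eqref{eq:law}, this gives
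\[
W=J+\cK J,\qquad V=G+\cK_NG+e .
\]
Subtracting, we find
\[
(\Id+\cK)(G-J)=V-W-e+(\cK-\cK_N)G ,
\]
and \eqref{eq:coercive} yields
\begin{equation}\label{eq:GJ}
\|G-J\|\le\|V-W\|+|e|_\infty+\|(\cK-\cK_N)G\| .
\end{equation}

\medskip\noindent
\textbf{Step 2:} \emph{Difference of the kernels.}
Let $\delta=X-Y$, so that $(X-X')-(Y-Y')=\delta-\delta'$. By
\eqref{eq:kernel},
\[
|(\cK-\cK_N)G|\ls|G|_\infty\bigg(
\int_{\{\iota'=\iota\}}\frac{\mathrm{d}\gamma'}{|Y-Y'|}
+\int_{\{\iota'\ne\iota\}}\frac{|\delta-\delta'|}{|X-X'|\,|Y-Y'|}\dd\gamma'
\bigg).
\]
The set $\{\iota'=\iota\}$ has measure $1/N$. So the Cauchy-Schwarz inequality
and \eqref{eq:sums} give
\[
|(\cK-\cK_N)G|^2\ls|G|_\infty^2\bigg(\frac MN
+\int\frac{|\delta|^2+|\delta'|^2}{|Y-Y'|^2}\dd\gamma'\bigg).
\]
We integrate in $\omega$. By the symmetry between $\omega$ and $\omega'$ and
by \eqref{eq:sums}, the double integral is at most $2M\|\delta\|^2$. Therefore
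\[
\|(\cK-\cK_N)G\|\ls|G|_\infty M^{1/2}\big(N^{-1/2}+\|X-Y\|\big).
\]
Inserting this and the bound on $e$ from \eqref{eq:law} into \eqref{eq:GJ}
completes the proof.
\end{proof}

\end{document}
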